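\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ed}{\mathcal{E}_d}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GD}{\Gamma_{\mathcal{D}}^\eps}
\newcommand{\GN}{\Gamma_{\mathcal{N}}^\eps}

\title[An energy proof of the narrow escape asymptotics]{An energy proof of the narrow escape asymptotics in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian particle reflected in a smooth bounded domain of $\R^d$, $d\geq 2$, needs a long time to find one of several small absorbing holes on the boundary. Carillo, Leli\`evre, Normand, Stoltz and Vaes recently obtained the asymptotics of the mean exit time and of the law of the exit hole when the particle starts from the quasi-stationary distribution. We give a short proof of both results, with the same error bounds. The quasi-mode is an explicit truncation of the fundamental solution of the Laplacian. The estimates use only Green's formula and the Poincar\'e--Wirtinger and trace inequalities in the domain without holes.
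\end{abstract}
\maketitle

\section{Introduction}

In the \emph{narrow escape problem}, a diffusing particle is confined by a reflecting wall and can leave only through a few small holes. One asks how long it stays and which hole it uses. The question comes from cell biology~\cite{HS}, and it is a basic model of metastability caused by geometry rather than by an energy barrier. For spherical holes in a general smooth domain of any dimension, it was answered in~\cite{CLNSV} through a study of the Neumann Green function near the boundary. The purpose of this work is to prove the two main theorems of~\cite{CLNSV} by a single energy estimate, without any Green function.

We fix the notation in Section~\ref{sec:setting} and discuss earlier work in Section~\ref{sec:related}. Section~\ref{sec:qsd} relates the exit event to an eigenvalue problem, Section~\ref{sec:introqm} defines the quasi-mode, and Section~\ref{sec:results} states the results.

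\subsection{Setting}\label{sec:setting}
Let $\Omega\subset\R^d$, $d\geq2$, be a smooth, bounded, connected open set with outward unit normal $n$, and let $x^{(1)},\dots,x^{(N)}$ be distinct points of $\partial\Omega$. The holes are the open balls $B_k=B(x^{(k)},r_k)$, where each radius $r_k=r_k(\eps)>0$ tends to $0$ with $\eps$. No relation between the radii is assumed. Set
\[
\Omega_\eps=\Omega\setminus\bigcup_{k=1}^N\overline{B_k},\qquad
\Gamma_k^\eps=\Omega\cap\partial B_k,\qquad
\GD=\bigcup_{k=1}^N\Gamma_k^\eps,\qquad
\GN=\partial\Omega\setminus\bigcup_{k=1}^N\overline{B_k}.
\]
Throughout, $\eps$ is small. In particular the closed balls are disjoint, the spheres $\partial B_k$ cross $\partial\Omega$ transversally, and $\Omega_\eps$ is a connected Lipschitz domain.

The particle starts in $\Omega_\eps$ and follows the reflected Brownian motion in $\overline\Omega$,
\[
\dd X_t=\sqrt2\,\dd W_t-n(X_t)\,\dd L_t,
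\]
where $W$ is a standard Brownian motion and $L$ is the local time on $\partial\Omega$. The exit time $\tau_\eps$ and the exit hole $\kappa_\eps$ are defined by
\[
\tau_\eps=\inf\bigl\{t\geq0 : X_t\in\overline{\GD}\bigr\},\qquad X_{\tau_\eps}\in\overline{\Gamma^\eps_{\kappa_\eps}}.
\]
Up to time $\tau_\eps$, this is the same process as the Brownian motion reflected in $\Omega_\eps$ considered in~\cite{CLNSV}.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_{H^1}$ for the norm of $H^1(\Omega)$. We also set
\[
q(u,v)=\int_\Omega\nabla u\cdot\nabla v .
\]
The constants $C$, and those implicit in $\bigO(\cdot)$, depend only on $\Omega$ and on the points $x^{(k)}$.

\subsection{Related works}\label{sec:related}
In dimensions two and three, the mean exit time has been computed by matched asymptotic expansions, Green functions and layer potentials; see for instance~\cite{WK,CF,AKKL}. The quasi-stationary distribution was brought to the problem in~\cite{LRS} for the disk, and planar domains are treated to arbitrary order in~\cite{CLNV}.

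The closest work is~\cite{CLNSV}, to which Theorems~\ref{thm:time} and~\ref{thm:hole} below are due. The quasi-mode used there satisfies the Neumann condition exactly and the Dirichlet condition approximately. Its construction and analysis require a $W^{1,p}$ theory for Neumann problems with Dirac data, a flattening of the boundary, and pointwise bounds on the Neumann Green function. Its comparison with the eigenfunction requires a Poincar\'e--Wirtinger inequality on $\Omega_\eps$ that is uniform in $\eps$, and the fact that the normal derivative of the eigenfunction is a measure. Carillo~\cite{Car} has since given an abstract form of this argument and applied it to other hole shapes; for spherical holes he uses the quasi-mode of~\cite{CLNSV}. None of these tools is needed here.

Our proof is nearer in spirit to the capacity approach to small holes~\cite{Cou,AFHL,FNO}, where the perturbed eigenfunction is compared in energy norm with the unperturbed one minus a capacitary potential. In this way Felli, Noris and Ognibene~\cite{FNO} found the leading term of the eigenvalue for $d\geq3$ and a hole shrinking to a boundary point. Their capacity is evaluated by a blow-up argument, with a relative error $\mathrm{o}(1)$. A quantitative comparison between the principal eigenvalue and a capacity also appears in~\cite[Section~5]{Gui}.

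We replace the capacitary potentials by explicit radial functions. Such test functions are classical~\cite{CM}, and similar ones give an a priori upper bound on the eigenvalue in~\cite[Appendix~A]{CLNSV}. It is remarked there that they can give the sharp constant in that bound, but they are set aside as quasi-modes. Our observation is that they are accurate enough for both theorems once their residual is measured in the dual of $H^1$. The geometric inequality responsible for this, \eqref{eq:normal} below, is familiar from the theory of double layer potentials~\cite[Chapter~3]{Fol}.

\subsection{The quasi-stationary approach}\label{sec:qsd}
A probability measure $\mu$ is a \emph{quasi-stationary distribution} if $\mathbb{P}_\mu(X_t\in\cdot\mid t<\tau_\eps)=\mu$ for all $t>0$. It is described by the operator $-\Delta$ on $\Omega_\eps$ with Dirichlet conditions on $\GD$ and Neumann conditions on $\GN$. The form domain of this operator consists of the functions of $H^1(\Omega_\eps)$ with zero trace on $\GD$. Extension by zero identifies it with
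\[
V_\eps=\bigl\{v\in H^1(\Omega) : v=0\text{ a.e. on }\Omega\setminus\Omega_\eps\bigr\},
\]
which allows us to work in the fixed domain $\Omega$. The smallest eigenvalue is
\begin{equation}\label{eq:rayleigh}
\lambda_\eps=\min_{v\in V_\eps\setminus\{0\}}\frac{q(v,v)}{\|v\|^2}>0 .
\end{equation}
As usual for a connected domain, it is simple and has an eigenfunction $\nu_\eps\in V_\eps$ which is positive in $\Omega_\eps$. We normalize it by $\int_\Omega\nu_\eps=1$. It satisfies
\begin{equation}\label{eq:eigen}
\forall v\in V_\eps,\qquad q(\nu_\eps,v)=\lambda_\eps(\nu_\eps,v).
\end{equation}

\begin{prop}\label{prop:qsd}
The measure with density $\nu_\eps$ is the unique quasi-stationary distribution. If $X_0\sim\nu_\eps$, then $\tau_\eps$ is exponential with rate $\lambda_\eps$, and for every $w\in H^1(\Omega)\cap C^0(\overline\Omega)$,
\begin{equation}\label{eq:exitlaw}
\lambda_\eps\,\mathbb{E}_{\nu_\eps}\bigl[w(X_{\tau_\eps})\bigr]=\lambda_\eps(\nu_\eps,w)-q(\nu_\eps,w).
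\end{equation}
\end{prop}

This is a weak form of~\cite[Theorem~1.1 and Proposition~1.3]{CLNSV}; see~\cite{CDN} for related results with a drift. It involves no asymptotics, and we derive it in Appendix~\ref{app} from textbook facts on Dirichlet forms. The right-hand side of~\eqref{eq:exitlaw} stands for $-\int_{\GD}w\,\partial_n\nu_\eps$, but the normal derivative of $\nu_\eps$ will never be used.

\subsection{An explicit quasi-mode}\label{sec:introqm}
Let
\begin{equation}\label{eq:G}
G(s)=\begin{cases}-\log s&\text{if }d=2,\\ s^{2-d}&\text{if }d\geq3,\end{cases}
\qquad K_k=\frac1{G(r_k)},\qquad \Kb=\sum_{k=1}^NK_k .
\end{equation}
Then $G'(s)=-A_ds^{1-d}$ with $A_d=\max\{d-2,1\}$. Let $R\in(0,\frac12)$ be a small radius, independent of $\eps$, which is fixed in Section~\ref{sec:geometry}. Choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,R]$ and supported in $[0,2R)$. With $g=\chi G$, define
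\begin{equation}\label{eq:qm}
w_k(x)=\min\Bigl\{1,\;K_k\,g\bigl(|x-x^{(k)}|\bigr)\Bigr\},\qquad
\varphi_\eps=1-\sum_{k=1}^Nw_k .
\end{equation}
The functions $w_k$ are Lipschitz, take values in $[0,1]$ and have disjoint supports. Moreover $w_k=1$ on $\overline{B_k}$, and $w_k=K_k\,g(|\cdot-x^{(k)}|)$ outside $B_k$. Hence $0\leq\varphi_\eps\leq1$ and $\varphi_\eps\in V_\eps$.

The quasi-mode $\varphi_\eps$ thus satisfies the Dirichlet condition exactly. It violates the Neumann condition, but only slightly, because radial directions from $x^{(k)}$ are almost tangent to $\partial\Omega$. This defect enters the flux through each hole only quadratically, so a crude bound on it will suffice.

\subsection{Results and outline of the paper}\label{sec:results}
Let $\omega_d$ be the area of the unit sphere of $\R^d$, and set
\[
C_d=\frac{A_d\,\omega_d}{2|\Omega|},\qquad
\Ed(K)=\begin{cases}K&\text{if }d=2,\\ K|\log K|&\text{if }d=3,\\ K^{\frac1{d-2}}&\text{if }d\geq4.\end{cases}
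\]
The first theorem gives the mean exit time.

\begin{thm}[{\cite[Theorem~1.4]{CLNSV}}]\label{thm:time}
As $\eps\to0$,
\[
\frac{1}{\mathbb{E}_{\nu_\eps}[\tau_\eps]}=\lambda_\eps=C_d\Kb\,\Bigl(1+\bigO\bigl(\Ed(\Kb)\bigr)\Bigr).
\]
\end{thm}

The second one gives the law of the exit hole.

\begin{thm}[{\cite[Theorem~1.6]{CLNSV}}]\label{thm:hole}
For each $k\in\{1,\dots,N\}$, as $\eps\to0$,
\[
\mathbb{P}_{\nu_\eps}(\kappa_\eps=k)=\frac{K_k}{\Kb}+\bigO\bigl(\Ed(\Kb)\bigr).
\]
\end{thm}

Section~\ref{sec:estimates} establishes three estimates on the functions $w_k$. Section~\ref{sec:proofs} uses them to compute the flux through each hole, from which both theorems follow. Appendix~\ref{app} contains the proof of Proposition~\ref{prop:qsd}.

\section{Local estimates on the quasi-mode}\label{sec:estimates}

All errors are expressed in terms of
\[
\delta=\bigl(\Kb\,\Ed(\Kb)\bigr)^{1/2}
\qquad\text{and}\qquad
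I(r)=\int_r^1s^{2-d}\,\dd s .
\]
For small $\eps$ we have $\Kb\leq\Ed(\Kb)\leq1$. The integral $I(r_k)$ is at most $1$ if $d=2$, equal to $|\log r_k|$ if $d=3$, and at most $r_k^{3-d}$ if $d\geq4$. In each case $K_kI(r_k)\leq\Ed(K_k)$. Since $\Ed$ is increasing near $0$, we get
\begin{equation}\label{eq:delta}
\Kb^2\leq\delta^2\leq\Kb,\qquad K_k^2\,I(r_k)\leq\delta^2 .
\end{equation}

\subsection{Geometry near a hole}\label{sec:geometry}
For each $k$, use orthonormal coordinates $y=(y',y_d)$ centered at $x^{(k)}$ whose last axis is directed by $n(x^{(k)})$. Fix $R\in(0,\frac12)$ so small that the balls $B(x^{(k)},2R)$ are disjoint and that, in each of them, $\Omega$ is given by $y_d<h(y')$, where
\begin{equation}\label{eq:graph}
|h(y')|\leq C|y'|^2,\qquad|\nabla h(y')|\leq\min\{1,C|y'|\}\qquad\text{for }|y'|<2R .
\end{equation}

\begin{lem}\label{lem:geometry}
With $\sigma$ denoting surface measure,
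\begin{align}
|y\cdot n|&\leq C|y|^2&&\text{on }\partial\Omega\cap\{|y|<2R\},\label{eq:normal}\\
\sigma\bigl(\Omega\cap\{|y|=s\}\bigr)&=\tfrac12\omega_ds^{d-1}+\bigO(s^d)&&\text{for }0<s<2R,\label{eq:area}\\
\int_{\partial\Omega\cap\{r<|y|<2R\}}|y|^{4-2d}\,\dd\sigma&\leq C\,I(r)&&\text{for }0<r<R.\label{eq:surface}
\end{align}
\end{lem}

\begin{proof}
On the graph of $h$ we have $|y\cdot n|\leq|h(y')-y'\cdot\nabla h(y')|$, which gives~\eqref{eq:normal}. The set $\Omega\cap\{|y|=s\}$ differs from a hemisphere only inside the band $|y_d|\leq Cs^2$, whose area is $\bigO(s^d)$. This gives~\eqref{eq:area}. Finally, $|y'|\leq|y|\leq2|y'|$ and $\dd\sigma\leq2\,\dd y'$ on the graph. In polar coordinates on $\R^{d-1}$, the integral in~\eqref{eq:surface} is therefore at most
\[
C\int_{r/2}^1s^{4-2d}s^{d-2}\,\dd s=C\,I(r/2)\leq C'I(r).\qedhere
\]
\end{proof}

\subsection{Mass, energy and residual}

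\begin{lem}\label{lem:w}
For each $k\in\{1,\dots,N\}$, the following hold.
\begin{enumerate}
\item[\textbf{(a)}] (Mass) $\int_\Omega w_k\leq CK_k$.
\item[\textbf{(b)}] (Energy) $q(w_k,w_k)=C_d|\Omega|K_k+\bigO(\delta^2)$.
\item[\textbf{(c)}] (Residual) $|q(w_k,v)|\leq C\delta\,\|v\|_{H^1}$ for all $v\in V_\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(a)} We have $w_k\leq K_k\,g(|y|)$, and $g(|y|)$ is integrable on $\R^d$.

\textbf{(b)} The region $|y|>R$ contributes $\bigO(K_k^2)$. By polar coordinates and~\eqref{eq:area},
\begin{align*}
q(w_k,w_k)&=K_k^2\int_{r_k}^RA_d^2\,s^{2-2d}\Bigl(\tfrac12\omega_ds^{d-1}+\bigO(s^d)\Bigr)\dd s+\bigO(K_k^2)\\
&=\tfrac12A_d\,\omega_dK_k^2\bigl(G(r_k)-G(R)\bigr)+\bigO\bigl(K_k^2I(r_k)+K_k^2\bigr).
\end{align*}
The claim follows from $K_kG(r_k)=1$ and~\eqref{eq:delta}.

\textbf{(c)} On $\overline{\Omega_\eps}$, the function $w_k=K_k\,g(|y|)$ is smooth. Since $v$ vanishes in the holes and has zero trace on $\GD$, Green's formula gives
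\[
q(w_k,v)=-\int_{\Omega_\eps}v\,\Delta w_k+\int_{\GN}v\,\partial_nw_k\,\dd\sigma .
\]
The function $g(|y|)$ is harmonic for $0<|y|<R$, so $|\Delta w_k|\leq CK_k$ in $\Omega_\eps$. On $\GN$, the normal derivative of $w_k$ vanishes for $|y|\geq2R$. For $r_k<|y|<2R$, inequality~\eqref{eq:normal} yields
\[
|\partial_nw_k|=K_k\,\bigl|g'(|y|)\bigr|\,\frac{|y\cdot n|}{|y|}\leq CK_k|y|^{2-d}.
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:surface},
\[
|q(w_k,v)|\leq CK_k\|v\|+CK_k\,I(r_k)^{1/2}\|v\|_{L^2(\partial\Omega)} .
\]
We conclude with~\eqref{eq:delta} and the trace inequality $\|v\|_{L^2(\partial\Omega)}\leq C\|v\|_{H^1}$ in the fixed domain $\Omega$.
\end{proof}

\begin{rema}
The error in the energy and the square of the residual are governed by the same integral $I(r_k)$. The three cases in the definition of $\Ed$ are the three possible behaviors of this integral.
\end{rema}

\section{Quasi-mode analysis and proof of the main results}\label{sec:proofs}

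\subsection{Comparison with the eigenfunction}
We scale the eigenfunction so that it has the same integral as the quasi-mode. Set
\begin{equation}\label{eq:me}
m=\int_\Omega\varphi_\eps=|\Omega|+\bigO(\Kb),\qquad e=m\nu_\eps-\varphi_\eps ,
\end{equation}
where the estimate on $m$ comes from Lemma~\ref{lem:w}(a). Then $e\in V_\eps$ and $\int_\Omega e=0$.

\begin{lem}\label{lem:e}
We have $\lambda_\eps\leq C\Kb$ and $\|e\|_{H^1}\leq C\delta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:w}(b) and~\eqref{eq:delta}, $q(\varphi_\eps,\varphi_\eps)=\sum_kq(w_k,w_k)\leq C\Kb$. Also $\|\varphi_\eps\|^2\geq m^2/|\Omega|$. Taking $v=\varphi_\eps$ in~\eqref{eq:rayleigh} proves the first bound.

Next, take $v=e$ in~\eqref{eq:eigen}:
\[
q(e,e)=q(m\nu_\eps,e)-q(\varphi_\eps,e)=\lambda_\eps(\varphi_\eps+e,e)+\sum_{k=1}^Nq(w_k,e).
\]
Since $e$ has zero mean, the Poincar\'e--Wirtinger inequality in $\Omega$ gives $\|e\|_{H^1}^2\leq Cq(e,e)$. Using $0\leq\varphi_\eps\leq1$ and Lemma~\ref{lem:w}(c), we obtain
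\[
\|e\|_{H^1}^2\leq C\Kb\,\|e\|^2+C(\Kb+\delta)\|e\|_{H^1}.
\]
For small $\eps$ the first term on the right is absorbed by the left-hand side. As $\Kb\leq\delta$, the second bound follows.
\end{proof}

Define the flux through the $k$-th hole by
\begin{equation}\label{eq:J}
J_k=\lambda_\eps(\nu_\eps,w_k)-q(\nu_\eps,w_k).
\end{equation}

\begin{prop}\label{prop:flux}
For each $k\in\{1,\dots,N\}$, we have $J_k=C_dK_k+\bigO(\delta^2)$.
\end{prop}

\begin{proof}
The functions $w_j$ have disjoint supports, so $q(\varphi_\eps,w_k)=-q(w_k,w_k)$. Substituting $m\nu_\eps=\varphi_\eps+e$ in~\eqref{eq:J} gives
\[
mJ_k=q(w_k,w_k)-q(w_k,e)+\lambda_\eps(\varphi_\eps,w_k)+\lambda_\eps(e,w_k).
\]
By Lemmas~\ref{lem:w} and~\ref{lem:e}, the first term equals $C_d|\Omega|K_k+\bigO(\delta^2)$, and the other three satisfy
\[
|q(w_k,e)|\leq C\delta^2,\qquad
\lambda_\eps|(\varphi_\eps,w_k)|\leq C\Kb^2,\qquad
\lambda_\eps|(e,w_k)|\leq C\Kb\delta .
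\]
Since $\Kb\leq\delta$, all three are $\bigO(\delta^2)$. It remains to divide by $m=|\Omega|+\bigO(\Kb)$.
\end{proof}

\subsection{Mean exit time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Since $\sum_kw_k=1-\varphi_\eps$, equation~\eqref{eq:eigen} with $v=\varphi_\eps$ gives
\[
\sum_{k=1}^NJ_k=\lambda_\eps(\nu_\eps,1)-\lambda_\eps(\nu_\eps,\varphi_\eps)+q(\nu_\eps,\varphi_\eps)=\lambda_\eps .
\]
By Proposition~\ref{prop:flux}, $\lambda_\eps=C_d\Kb+\bigO(\delta^2)$, and $\delta^2=\Kb\,\Ed(\Kb)$. The identity $\mathbb{E}_{\nu_\eps}[\tau_\eps]=1/\lambda_\eps$ follows from Proposition~\ref{prop:qsd}.
\end{proof}

\subsection{Exit hole distribution}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
The function $w_k$ equals $1$ on the $k$-th hole and $0$ on the others, so $w_k(X_{\tau_\eps})=\mathbf{1}_{\{\kappa_\eps=k\}}$. By~\eqref{eq:exitlaw}, Proposition~\ref{prop:flux} and Theorem~\ref{thm:time},
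\[
\mathbb{P}_{\nu_\eps}(\kappa_\eps=k)=\frac{J_k}{\lambda_\eps}
=\frac{K_k+\bigO\bigl(\Kb\,\Ed(\Kb)\bigr)}{\Kb\,\bigl(1+\bigO(\Ed(\Kb))\bigr)}
=\frac{K_k}{\Kb}+\bigO\bigl(\Ed(\Kb)\bigr).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:qsd}}\label{app}

Here $\eps$ is fixed and we drop it from the notation. The reflected Brownian motion in $\overline\Omega$ is the symmetric diffusion associated with the regular Dirichlet form $(q,H^1(\Omega))$, and its transition density is bounded at each positive time~\cite{BH1,BH2}.

Let $F\subset\overline\Omega$ be compact, let $\tau$ be the entrance time of $X$ in $F$, and let $V_F$ be the closure in $H^1(\Omega)$ of the functions that vanish near $F$. We use two general facts.
\begin{enumerate}
\item[\textbf{(F1)}] The killed semigroup $P_tf(x)=\mathbb{E}_x[f(X_t)\mathbf{1}_{t<\tau}]$ is the symmetric semigroup on $L^2(\Omega\setminus F)$ associated with the form $(q,V_F)$ \cite[Theorems~4.4.2 and~4.4.3]{FOT}.
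\item[\textbf{(F2)}] Let $\alpha>0$ and $w\in H^1(\Omega)\cap C^0(\overline\Omega)$, and set $u_\alpha(x)=\mathbb{E}_x[\mathrm{e}^{-\alpha\tau}w(X_\tau)]$. Then $w-u_\alpha\in V_F$, and $q(u_\alpha,v)+\alpha(u_\alpha,v)=0$ for all $v\in V_F$ \cite[Theorem~4.3.1]{FOT}.
\end{enumerate}
We apply them with $F=\overline\Omega\cap\bigcup_k\overline{B_k}$. For a starting point outside $F$, the time $\tau$ is then the exit time of Section~\ref{sec:setting}.

\begin{proof}[Proof of Proposition~\ref{prop:qsd}]
\textbf{Step 1: $V_F=V$.} The inclusion $V_F\subset V$ is clear. For the converse, extend $n$ smoothly to $\R^d$ with $|n|<1$ off $\partial\Omega$. With $y_k=x-x^{(k)}$, consider the vector field
\[
Z(x)=-\sum_{k=1}^N\chi(|y_k|)\bigl(y_k-(y_k\cdot n)\,n\bigr).
\]
It is tangent to $\partial\Omega$. On $\partial B_k$ we have $Z\cdot y_k=(y_k\cdot n)^2-|y_k|^2<0$, using~\eqref{eq:normal} at the points of $\partial\Omega$. Its flow $\Theta_t$ therefore preserves $\Omega$ and maps $\overline{B_k}$ into $B_k$ for $t>0$. For $v\in V$, the function $v\circ\Theta_t$ thus vanishes near $F$, and it tends to $v$ in $H^1(\Omega)$ as $t\to0$.

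\smallskip
\textbf{Step 2: quasi-stationarity and exit time.} By (F1) and~\eqref{eq:eigen}, $P_t\nu=\mathrm{e}^{-\lambda t}\nu$. By symmetry, for every Borel set $A$,
\[
\mathbb{P}_\nu(X_t\in A,\ t<\tau)=(\nu,P_t\mathbf{1}_A)=\mathrm{e}^{-\lambda t}\int_A\nu .
\]
Hence $\tau$ is exponential with rate $\lambda$ under $\mathbb{P}_\nu$, and $\nu$ is quasi-stationary.

\smallskip
\textbf{Step 3: uniqueness.} Let $\mu$ be quasi-stationary and set $c_t=\mathbb{P}_\mu(t<\tau)>0$. Since $c_1\mu\leq\mathbb{P}_\mu(X_1\in\cdot)$, the measure $\mu$ has a bounded density $f$, and $P_tf=c_tf$ by symmetry. Taking the scalar product with $\nu$ and using $(f,\nu)>0$, we find $c_t=\mathrm{e}^{-\lambda t}$. So $f$ is an eigenfunction for the simple eigenvalue $\lambda$, and $f=\nu$.

\smallskip
\textbf{Step 4: exit point.} Apply (F2) with $v=\nu$, and then~\eqref{eq:eigen} with $v=w-u_\alpha$:
\[
q(\nu,w)+\alpha(\nu,w)=q(\nu,w-u_\alpha)+\alpha(\nu,w-u_\alpha)=(\lambda+\alpha)(\nu,w-u_\alpha).
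\]
As $(\nu,u_\alpha)=\mathbb{E}_\nu[\mathrm{e}^{-\alpha\tau}w(X_\tau)]$, this reads
\[
(\lambda+\alpha)\,\mathbb{E}_\nu\bigl[\mathrm{e}^{-\alpha\tau}w(X_\tau)\bigr]=\lambda(\nu,w)-q(\nu,w).
\]
By Step~2, $\tau$ is almost surely finite. Letting $\alpha\to0$ gives~\eqref{eq:exitlaw} by dominated convergence.
\end{proof}

\end{document}
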